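\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\Nt}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
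\newtheorem{exam}[theo]{Example}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Optimal regularity for the stability of self-consistent\\ Vlasov-Fokker-Planck equations with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the confined Vlasov-Fokker-Planck equation with a self-consistent force that maps densities in $L^1\cap L^2$ to fields in $L^q$. Gervais and Herda proved well-posedness and exponential stability near equilibrium in weighted $H^s_xL^2_v$ spaces for $q>d$, $s\in[0,1]$ and $s>\frac{3d}{2q}-\frac12$, under smallness conditions on the kernel. We find the exact range of validity of this conclusion: for every $q\in[2,\infty]$, it holds for the whole class of kernels if and only if $s>\frac dq-\frac12$ and $s\ge-\frac14$. The smallness conditions are replaced by a spectral condition which is necessary and sufficient. At the endpoint $s=\frac dq-\frac12>-\frac14$, existence, uniqueness and exponential decay persist, although the flow may fail to be uniformly continuous. In particular, the equilibrium of the three-dimensional Vlasov-Poisson-Fokker-Planck equation is nonlinearly stable in the natural weighted $L^2$ space, and norm inflation occurs below that space. The proofs combine an averaging lemma with hypoelliptic estimates.
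\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about rough perturbations of equilibria of the self-consistent Vlasov-Fokker-Planck (VFP) equation
\begin{equation}\label{eq:VFP}
\begin{cases}
\partial_tF+v\cdot\nabla_xF-\nabla_x(\Psi_F+V)\cdot\nabla_vF=\nu\nabla_v\cdot(vF+\nabla_vF),\\[1mm]
\Psi_F=k*\int_{\R^d}F\,\dd v,\qquad F|_{t=0}=F_\ini .
\end{cases}
\end{equation}
Here $(x,v)\in\R^d\times\R^d$ with $d\ge1$, the friction $\nu>0$ is fixed, $V$ is a confining potential and $k$ is a real interaction kernel, not necessarily even. The basic singular examples are the Riesz and Bessel kernels
\begin{equation}\label{eq:Riesz}
\widehat k(\xi)=c_0(\mu_0^2+|\xi|^2)^{-\alpha/2},\qquad c_0\ne0,\quad\mu_0\ge0,
\end{equation}
with $\alpha<d$ if $\mu_0=0$. The choice $\mu_0=0$, $\alpha=2$ gives the Vlasov-Poisson-Fokker-Planck (VPFP) equation, and $\mu_0=0$, $\alpha=1$, $d=3$ gives the Manev interaction.

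\paragraph{Steady state} Let $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. By a steady state we always mean a probability density
\[
F_\star=\rho_\star(x)M(v),\qquad\rho_\star=e^{-V_\star},\qquad V_\star=V+\Psi_\star+\text{constant},\qquad\Psi_\star=k*\rho_\star\in L^\infty .
\]
There may be several of them. We call $F_\star$ \emph{spectrally stable} if, for every $\lambda\in\mathbb C$ with $\Re\lambda\ge0$, the linearized problem
\begin{equation}\label{eq:eigen}
\lambda f+v\cdot\nabla_xf-\nabla V_\star\cdot\nabla_vf+v\cdot\nabla\Psi_f\,F_\star=\nu\nabla_v\cdot(vf+\nabla_vf),\qquad\int f\,\dd x\dd v=0,
\end{equation}
has no nonzero distributional solution in $L^2(F_\star^{-1})$. This holds for instance when $k$ is even and $\widehat k\ge0$, whatever the size of $k$.

\paragraph{State of the art and contributions} Without interaction, exponential decay in $L^2(F_\star^{-1})$ is a classical result of hypocoercivity \cite{Vil,DMS}. Addala, Dolbeault, Li and Tayeb \cite{ADLT} extended it to the linearized VPFP equation. The nonlinear results in this Hilbert framework all require some smoothness of the data. For VPFP in dimension $3$, H\'erau and Thomann \cite{HT} and Toshpulatov \cite{Tos} need more than half a derivative in both variables.

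The closest work is that of Gervais and Herda \cite{GH}, whose setting we adopt. They consider kernels for which $\rho\mapsto\nabla k*\rho$ maps $L^1\cap L^2$ to $L^q$ with $q>d$. They assume that $k$ is nonnegative, that its odd part is small and that its even part is almost positive definite. Their main result \cite[Theorem 2.12]{GH} gives existence, uniqueness, Lipschitz dependence, smoothing and exponential decay for small perturbations in $H^s_xL^2_v(F_\star^{-1})$, provided that
\[
0\le s\le1,\qquad s>s_c:=\frac{3d}{2q}-\frac12 .
\]
For VPFP in dimension $3$ this means $s>\frac14$. In \cite[Section 6]{GH} they propose two extensions: the case $q\le d$, with $s>\frac d2-\frac13$ suggested for $q=2$, and the range $s_c<s<0$ when $q>3d$. Without confinement, Hao, R\"ockner and Zhang \cite{HRZ} treat rough data in anisotropic Besov spaces, in a range governed by the kinetic scaling.

We show that the exact range for this class of kernels is
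\begin{equation}\label{eq:range}
s>\frac dq-\frac12\quad\text{and}\quad s\ge-\frac14,\qquad\text{for every }q\in[2,\infty].
\end{equation}
Thus the first proposed extension holds with a better exponent. The second one is true for $q\le6d$ and false for $q>6d$. We also prove stability at the endpoint $s=\frac dq-\frac12>-\frac14$, which contains VPFP in $L^2(F_\star^{-1})$ in dimension $3$. No sign or smallness condition is put on $k$, and spectral stability is shown to be equivalent to nonlinear exponential stability.

The exponent comes from the following count. The energy method requires the field to be in $L^2_tL^\infty_x$. In $L^2_t$, hypoellipticity gains a third of a derivative on the distribution function. The field only depends on the density, and the density gains half a derivative.

Several tools are borrowed. The half derivative is obtained with the multiplier of Jabin, Lin and Tadmor \cite{JLT}, see also \cite{AL}. Averaging lemmas were used for the low regularity theory of the collisionless Vlasov-Poisson equation in \cite{JT,Tae}, and the $L^2_tH^{1/2}_x$ norm of the density is familiar in Landau damping, see for instance \cite{ZZ}. The smoothing estimates follow H\'erau's method \cite{Her}, see also \cite{Vil,Zha,GH}. At the endpoint we use an exponential weight in the potential, as Guo did for the Vlasov-Poisson-Landau system \cite{Guo}. A spectral stability criterion for McKean-Vlasov equations is due to Cormier \cite{Cor}. Our counterexamples adapt two mechanisms from dispersive equations, phase decoherence \cite{CCT,KT} and high-to-low frequency transfer \cite{BT}. For ill-posedness of the Boltzmann equation in similar spaces we refer to \cite{CGSZ}.

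\section{Setting and main results}

\subsection{Notations}

We write $\la x\ra=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. The relation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means that both inequalities hold. Given $q\in[2,\infty]$, we set
\[
\gamma=\frac dq,\qquad\BB^\sigma=B^\sigma_{q,2}(\R^d),\qquad\|E\|_{\BB^\sigma}^2=\sum_{j\ge0}4^{j\sigma}\|\Delta_jE\|_{L^q}^2 .
\]
Here $(\Delta_j)_{j\ge0}$ is a Littlewood-Paley decomposition in $x$, with $\Delta_j$ supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$, and $S_j=\sum_{i\le j}\Delta_i$. We use freely Bernstein's inequalities and the standard properties of Besov spaces \cite{BCD}.

We abbreviate $\HH^s=H^s_xL^2_v(F_\star^{-1})$. For an integer $s\ge0$, its squared norm is $\sum_{|\beta|\le s}\int|\partial_x^\beta f|^2F_\star^{-1}$. For other $s>0$ it is defined by interpolation, as in \cite{GH}. For $s<0$ it is the dual of $\HH^{-s}$ with pivot space $L^2(F_\star^{-1})$. As in \cite{GH}, solutions are not required to be nonnegative.

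\subsection{Confining potential}

Fix an integer $n\ge1$. It is the largest number of derivatives that we propagate.

\begin{assu}\label{as:V}
The potential $V\in C^{n+\lfloor\gamma\rfloor+1}(\R^d)$ is bounded below, $e^{-V}\dd x$ is a probability measure satisfying a Poincar\'e inequality, and
\[
|\nabla^{j+1}V|\le C\la\nabla V\ra^j\qquad\text{for }1\le j\le n+\lfloor\gamma\rfloor .
\]
\end{assu}

For $q>d$ and $n=1$ the last condition is the usual $|\nabla^2V|\le C\la\nabla V\ra$. This is weaker than the hypothesis of \cite{GH}, where $|\nabla^2V|\le\eps|\nabla V|+C_\eps$ is required for every $\eps>0$. The potentials $\la x\ra^\beta+\text{constant}$ with $\beta\ge1$ are admissible for all $n$ and $q$.

\subsection{Interaction potential}

Let $\KK\rho=k*\rho$, and let $\KK^{\rm e}$ and $\KK^{\rm o}$ be the convolutions with the even and odd parts of $k$.

\begin{assu}\label{as:k}
There are $p,q\in[2,\infty]$ and constants $\overline\kappa^{\rm e},\overline\kappa^{\rm o}$ such that
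\[
\|\KK^\bullet\rho\|_{L^p}+\|\nabla\KK^\bullet\rho\|_{L^q}\le\overline\kappa^\bullet\|\rho\|_{L^1\cap L^2},\qquad\bullet={\rm e},{\rm o}.
\]
\end{assu}

\begin{exam}\label{ex:kernels}
Every $k\in W^{1,\infty}$ is admissible with $q=\infty$. By the Sobolev and Hardy-Littlewood-Sobolev inequalities, the kernels \eqref{eq:Riesz} with $1\le\alpha<1+\frac d2$ are admissible with $\gamma=1+\frac d2-\alpha$. Finally, the kernel
\begin{equation}\label{eq:lac}
k(x)=e^{-|x|^2/2}\sum_{j\ge1}j^{-2}2^{-j}\big(1+\cos(2^jx_1)\big)
\end{equation}
is even and satisfies $k\ge0$, $\widehat k\ge0$ and $k,\nabla k\in L^1\cap L^\infty$. It is admissible for every $q$.
\end{exam}

A steady state exists whenever $\KK$ preserves positivity, see Remark~\ref{rem:exist}. The following criterion shows that smallness conditions of the kind used in \cite{GH} imply spectral stability.

\begin{prop}\label{prop:criterion}
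Under Assumptions~\ref{as:V} and \ref{as:k}, let $F_\star$ be a steady state. Suppose that for some $c_Q\in(0,1]$,
\[
\int h\,\KK^{\rm e}h\ge-(1-c_Q)\int\frac{h^2}{\rho_\star}\qquad\text{for all }h\in L^2(\rho_\star^{-1})\text{ with }\int h=0 .
\]
Then $F_\star$ is spectrally stable if $\overline\kappa^{\rm o}<\delta^{\rm o}$. Here $\delta^{\rm o}>0$ depends only on $c_Q,V,\nu,p,q$ and on upper bounds for $\overline\kappa^{\rm e}+\overline\kappa^{\rm o}$ and $\|\Psi_\star\|_{L^\infty}$.
\end{prop}

\subsection{Main results}

In the next three theorems, Assumptions~\ref{as:V} and \ref{as:k} hold and $F_\star$ is a steady state. We denote by $\mathcal O^s_R$ the set of $F_\ini$ of mass $1$ such that $\|F_\ini-F_\star\|_{\HH^s}<R$.

\begin{theo}[Stability]\label{thm:main}
Let $s\le n$ satisfy \eqref{eq:range}, and let $F_\star$ be spectrally stable. There are $R,C,\lambda_0>0$ such that, for each $F_\ini\in\mathcal O^s_R$, equation \eqref{eq:VFP} has a solution
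\[
F\in\CC([0,\infty);\HH^s)\quad\text{with}\quad\nabla_x\Psi_F\in L^2_{\rm loc}([0,\infty);\BB^{s+1/2}).
\]
It is unique in this class on every interval $[0,T]$. If $s\ge0$, uniqueness holds with $L^\infty$ in place of $\BB^{s+1/2}$. Any two such solutions satisfy, for $t>0$,
\begin{align}
\|F(t)-\widetilde F(t)\|_{\HH^s}&\le Ce^{-\lambda_0t}\|F_\ini-\widetilde F_\ini\|_{\HH^s},\label{eq:Lip}\\
\|F(t)-F_\star\|_{\HH^r}&\le C\big(1+t^{-\frac32(r-s)}\big)e^{-\lambda_0t}\|F_\ini-F_\star\|_{\HH^s}&&\text{for }s\le r\le n,\label{eq:regx}\\
\|F(t)-F_\star\|_{L^2_xH^1_v(F_\star^{-1})}&\le C\big(1+t^{-\frac12}\big)e^{-\lambda_0t}\|F_\ini-F_\star\|_{\HH^s}&&\text{if }s\ge0.\label{eq:regv}
\end{align}
Conversely, if these conclusions hold, then $F_\star$ is spectrally stable.
\end{theo}

Together with Proposition~\ref{prop:criterion}, the case $n=1$ contains \cite[Theorem 2.12]{GH}. The $H^{1-s}_v$ bound stated there follows from \eqref{eq:regv} by interpolation.

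\begin{theo}[Endpoint]\label{thm:end}
Let $s=\frac dq-\frac12$ satisfy $-\frac14<s<n$, and let $F_\star$ be spectrally stable. There are $R,C,\lambda_0>0$ such that, for each $F_\ini\in\mathcal O^s_R$, equation \eqref{eq:VFP} has a unique solution
\[
F\in\CC([0,\infty);\HH^s)\quad\text{with}\quad\nabla_{t,x}\Psi_F\in L^2_{\rm loc}([0,\infty);\BB^{s+1/2}).
\]
It depends continuously on $F_\ini$ in the norm of $L^\infty(0,\infty;\HH^s)$, and
\begin{equation}\label{eq:decay}
\|F(t)-F_\star\|_{\HH^s}\le Ce^{-\lambda_0t}\|F_\ini-F_\star\|_{\HH^s}.
\end{equation}
\end{theo}

We say that \emph{norm inflation} occurs in $\HH^s$ if there are times $t_j\to0$ and solutions $F_j$ of mass $1$ on $[0,t_j]$ such that $\|F_j(0)-F_\star\|_{\HH^s}\to0$ and $\|F_j(t_j)-F_\star\|_{\HH^s}\to\infty$.

\begin{theo}[Optimality]\label{thm:ill}
Let $|s|\le n$. In {\rm a)} and {\rm b)}, let $k$ be the kernel \eqref{eq:Riesz} with $\alpha=1+\frac d2-\gamma$, and assume $0<\gamma<n$ and $s>-\frac d2$.
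\begin{itemize}
\item[\rm a)] If $s\le\frac dq-\frac12$, there is $c>0$ with the following property. For every $R>0$ there are times $t_j\to0$ and solutions $F_j,\widetilde F_j\in\CC([0,t_j];\HH^n)$ with data in $\mathcal O^s_R$ such that
\[
\|F_j(0)-\widetilde F_j(0)\|_{\HH^s}\to0,\qquad\|F_j(t_j)-\widetilde F_j(t_j)\|_{\HH^s}\ge cR .
\]
\item[\rm b)] If $s<\frac dq-\frac12$ and $s\ne0$, norm inflation occurs in $\HH^s$, with $F_j\in\CC([0,t_j];\HH^n)$.
\item[\rm c)] If $s<-\frac14$ and $k$ is the kernel \eqref{eq:lac}, norm inflation occurs in $\HH^s$, with $F_j\in\CC([0,t_j];\HH^0)$.
\end{itemize}
In {\rm a)} and {\rm b)} the data are nonnegative, except possibly when $s=\frac dq-\frac12<0$.
\end{theo}

The solutions of Theorem~\ref{thm:ill} satisfy $\nabla_x\Psi_F\in L^2_t\BB^{s+1/2}$, by Proposition~\ref{prop:lin} and \eqref{eq:field} below. For $c_0>0$ the kernels involved are even with $k\ge0$ and $\widehat k\ge0$, so they have a spectrally stable steady state. This gives the announced classification.

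\begin{cor}
Let $q\in[2,\infty]$, $s\in\R$, and let Assumption~\ref{as:V} hold for all $n$. The conclusions of Theorem~\ref{thm:main} hold for every kernel satisfying Assumption~\ref{as:k} and every spectrally stable steady state if and only if \eqref{eq:range} holds.
\end{cor}

\subsection{Particular cases}

For the Coulomb kernel in dimension $3$ one has $q=6$, and one may take $n=1$.

\begin{cor}[Repulsive VPFP]
Let $d=3$ and $k=I/|x|$ with any $I>0$. Let $V\in C^2$ be bounded below, with $|\nabla^2V|\le C\la\nabla V\ra$, and let $e^{-V}\dd x$ be a probability measure satisfying a Poincar\'e inequality.
\begin{itemize}
\item For $0\le s\le1$, every datum of mass $1$ close to $F_\star$ in $\HH^s$ has a global solution satisfying \eqref{eq:decay}, unique in the classes above. This includes $\HH^0=L^2(F_\star^{-1})$.
\item The flow is Lipschitz for $0<s\le1$. For $s=0$ it is continuous, but not uniformly continuous on any $\mathcal O^0_R$.
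\item For $-1\le s<0$, norm inflation occurs with nonnegative data.
\end{itemize}
\end{cor}

More generally, for repulsive Riesz kernels with $1\le\alpha<\frac d2+\frac34$, $d\ge2$, and $n$ large enough, \eqref{eq:decay} holds for $s\ge\frac{d+1}2-\alpha$. This reads $s\ge\frac{d-3}2$ for VPFP in dimension $d\ge3$, and $s\ge1$ for the Manev kernel. For Lipschitz kernels, such as the synchrotron kernel of \cite{GH}, Theorem~\ref{thm:main} applies for $s\ge-\frac14$.

\subsection{Outline}

Section~\ref{sec:steady} collects bounds on the steady state and inequalities in the weighted spaces. Section~\ref{sec:lin} treats the linearized equation and proves Proposition~\ref{prop:criterion}. Theorems~\ref{thm:main} and \ref{thm:end} are proved in Section~\ref{sec:nonlin}, and Theorem~\ref{thm:ill} in Section~\ref{sec:ill}. Section~\ref{sec:concl} lists what is left open.

\section{The steady state and related functional inequalities}\label{sec:steady}

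\subsection{Regularity of the steady state}

\begin{lem}\label{lem:steady}
Let $m=\la\nabla V_\star\ra$. Then $\nabla\Psi_\star\in W^{n+1,q}$, $V_\star\in C^{n+1}$, and $|\nabla^{j+1}V_\star|\le Cm^j$ for $1\le j\le n$. The function $(\la x\ra m)^L\sqrt{\rho_\star}$ is bounded for every $L$, and $\rho_\star$ satisfies a Poincar\'e inequality.
\end{lem}

\begin{proof}
The function $\log\la\nabla V\ra$ is Lipschitz. Hence there is $r>0$ such that $|\nabla V-\nabla V(x)|\le\frac12|\nabla V(x)|$ on $B(x,r)$ whenever $|\nabla V(x)|\ge1$. Moving from $x$ in the direction $-\nabla V(x)$ gives $\inf V\le V(x)-\frac r2|\nabla V(x)|$. Thus $\la\nabla V\ra\lesssim W:=1+V-\inf V$, and $\log W$ is Lipschitz.

The Poincar\'e inequality implies $\int e^{c|x|-V}<\infty$ for some $c>0$ \cite[Section 4.4]{BGL}. So each ball $B(x,1)$ contains a point where $V\ge c|x|-C$, and therefore $\la x\ra\lesssim W$. Consequently $(\la x\ra\la\nabla V\ra)^Le^{-V/2}$ is bounded for all $L$. In particular the derivatives of $e^{-V}$ up to order $n':=n+\lfloor\gamma\rfloor+1$ decay rapidly.

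We know that $\nabla\Psi_\star\in L^q$. Suppose that $\nabla\Psi_\star\in W^{j-1,q}$ with $j\le n'$. Since $\Psi_\star$ is bounded, the Gagliardo-Nirenberg inequalities give $\nabla e^{-\Psi_\star}\in W^{j-1,q}$. As $q\ge2$, we get $\rho_\star\in W^{j,1}\cap W^{j,2}$, hence $\nabla\Psi_\star\in W^{j,q}$. Thus $\nabla\Psi_\star\in W^{n',q}\subset C^n_b$, and the bounds on $V$ pass to $V_\star$. The Poincar\'e inequality is preserved under bounded perturbations of the potential.
\end{proof}

\begin{rem}\label{rem:exist}
The functions $\KK e^{-V}$ and $\KK^*e^{-V}$ lie in $L^p$ and have their gradients in $W^{n',q}\subset L^\infty$, so they are bounded. If $\KK$ preserves positivity, the existence part of \cite[Theorem 3.1]{GH} therefore applies. It provides a probability density $\rho_\star$ proportional to $e^{-V-\KK\rho_\star}$, and $0\le\KK\rho_\star\le C\KK e^{-V}$ is bounded.
\end{rem}

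\subsection{Weighted Sobolev spaces}

We write $F=F_\star+\sqrt{F_\star}\,u$ and work with $u$ in the flat space $L^2(\R^{2d})$. Let
\[
a=\nabla_x+\tfrac12\nabla V_\star,\qquad b=\nabla_v+\tfrac v2,\qquad b^*=-\nabla_v+\tfrac v2 .
\]
For $\mu\ge1$ put $\Lambda_\mu=(\mu^2-\Delta_x)^{1/2}$, and let $H^\sigma_\mu$ be the space with norm $\|\Lambda_\mu^\sigma\cdot\|_{L^2}$. By the Leibniz rule, duality and interpolation,
\begin{equation}\label{eq:mult}
|\nabla^ih|\le C\mu^i\ \text{ for }0\le i\le l\quad\Longrightarrow\quad\|hw\|_{H^\sigma_\mu}\lesssim\|w\|_{H^\sigma_\mu}\ \text{ for }|\sigma|\le l,
\end{equation}
uniformly in $\mu$. Choose $\chi\in C_c^\infty(\R^d)$ whose translates $\chi_z=\chi(\cdot-z)$ satisfy $\sum_{z\in\Z^d}\chi_z^2=1$. We define Hilbert spaces $X^\sigma$ and $X^{\sigma,\pm1}$ by
\[
\|u\|_\sigma^2=\sum_{z\in\Z^d}\|\Lambda_{m(z)}^\sigma(\chi_zu)\|_{L^2_{x,v}}^2,\qquad\|u\|_{\sigma,\pm1}=\|(1+b^*\cdot b)^{\pm1/2}u\|_\sigma,
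\]
and write $\la\cdot,\cdot\ra_\sigma$ for the scalar product of $X^\sigma$. Thus $X^0=L^2$ and $\|u\|^2_{\sigma,1}=\|u\|_\sigma^2+\|bu\|_\sigma^2$. The operators $v$ and $\nabla_v$ map $X^{\sigma,1}$ to $X^\sigma$, and $X^\sigma$ to $X^{\sigma,-1}$.

Since $\log m$ is Lipschitz, \eqref{eq:mult} shows that $X^\sigma$ is a retract of the Hilbert sum of the spaces $H^\sigma_{m(z)}$. Hence $(X^\sigma)_\sigma$ is an interpolation scale, $X^{-\sigma}$ is the dual of $X^\sigma$, and test functions are dense. For integers $j\ge0$ one has $\|u\|_j\simeq\sum_{|\beta|\le j}\|m^{j-|\beta|}\partial_x^\beta u\|_0$. In particular $\sqrt{F_\star}\in X^{n+1}$. For $|\sigma|\le n$ we denote by $X^\sigma_0$ the subspace of zero mass, defined by $\la u,\sqrt{F_\star}\ra_0=0$.

\begin{lem}\label{lem:norms}
For integers $0\le j<n$ one has $\|u\|_{j+1}\simeq\|u\|_j+\|(\nabla_x\pm\frac12\nabla V_\star)u\|_j$. Consequently $\|\sqrt{F_\star}\,u\|_{\HH^\sigma}\simeq\|u\|_\sigma$ for $|\sigma|\le n$.
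\end{lem}

\begin{proof}
An integration by parts gives
\[
\|(\nabla_x\pm\tfrac12\nabla V_\star)u\|_0^2=\|\nabla_xu\|_0^2+\int\big(\tfrac14|\nabla V_\star|^2\mp\tfrac12\Delta V_\star\big)u^2 .
\]
Since $|\Delta V_\star|\le\frac14m^2+C$, this proves the case $j=0$. For general $j$, apply it to $m^{j-|\beta|}\partial_x^\beta u$. The commutators are $O(\|u\|_j)$ by Lemma~\ref{lem:steady}. The last claim follows from $\nabla_x(\sqrt{F_\star}u)=\sqrt{F_\star}(\nabla_x-\frac12\nabla V_\star)u$, induction, interpolation and duality.
\end{proof}

We introduce the macroscopic quantities, the linearized interaction and a weight:
\[
\rho_u=\int\sqrt{F_\star}\,u\,\dd v,\quad J_u=\int v\sqrt{F_\star}\,u\,\dd v,\quad\psi_u=\KK\rho_u,\quad\II u=\sqrt{F_\star}\,v\cdot\nabla\psi_u,\quad\omega=\la x\ra^{2d}\sqrt{\rho_\star}.
\]

\begin{lem}\label{lem:pot}
For all $\sigma\in\R$,
\begin{equation}\label{eq:pot}
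\|\nabla\KK\rho\|_{\BB^\sigma}+\|\Delta_0\KK\rho\|_{L^\infty}\lesssim\|\la x\ra^{2d}\rho\|_{H^\sigma}.
\end{equation}
For $|\sigma|\le n$, multiplication by $\omega$, $\nabla\omega$ or $\omega\nabla V_\star$ maps $X^\sigma$ to $H^\sigma_xL^2_v$, and
\begin{equation}\label{eq:I}
\|\II u\|_\sigma\lesssim\|\nabla\psi_u\|_{\BB^\sigma}\lesssim\|u\|_\sigma .
\end{equation}
\end{lem}

\begin{proof}
Since $\KK$ commutes with $\Delta_j$, the left side of \eqref{eq:pot} is bounded by the norm of $\rho$ in $B^\sigma_{1,2}\cap H^\sigma$. Multiplication by $\la x\ra^{-2d}$ maps $H^l$ to $W^{l,1}\subset B^l_{1,\infty}$ for every $l\in\Z$. By real interpolation it maps $H^\sigma$ to $B^\sigma_{1,2}$, which proves \eqref{eq:pot}.

By Lemma~\ref{lem:steady} the three multipliers map $H^n_xL^2_v$ to its subspace $X^n$. The claim on them follows by duality and interpolation, and gives the second inequality in \eqref{eq:I}. Finally, $E\mapsto\sqrt{F_\star}\,v\cdot E$ maps $W^{l,q}$ to $X^l$ for $l=\pm(n+1)$. Real interpolation gives the first inequality.
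\end{proof}

\subsection{Products and commutators}

In the next lemma $|\cdot|_\sigma$ is the norm of $H^\sigma_\mu$, the constants are independent of $\mu\ge1$, and $w$ may take values in a Hilbert space. Applying a), b) and c) to $\chi_zw$ and summing over $z$, we see that they also hold for the norms $\|\cdot\|_\sigma$.

\begin{lem}\label{lem:prod}
\begin{itemize}
\item[\rm a)] Let $s$ satisfy \eqref{eq:range} and let $0<\delta<\min(\frac12,s+\frac12-\gamma)$. Then
\begin{align}
|Ew|_r&\lesssim\|E\|_{\BB^{s+1/2}}|w|_r+\|E\|_{\BB^{r+1/2}}|w|_s&&(r\ge s),\label{eq:tame}\\
|Ew|_r&\lesssim\|E\|_{L^\infty}|w|_r+\|E\|_{\BB^{r+1/2-\delta}}|w|_s&&(r>0).\label{eq:tame2}
\end{align}
Moreover, if $0<\gamma<n$, then uniformly in $N\ge1$,
\begin{equation}\label{eq:tame3}
|Ew|_n\lesssim\|E\|_{L^\infty}|w|_n+N^\gamma\|E\|_{\BB^n}(|w|_0+N^{-n}|w|_n).
\end{equation}
\item[\rm b)] If $\eta>0$ and $\eta-\gamma<\sigma<\gamma$, then $|Ew|_{\sigma-\eta}\lesssim\|E\|_{\BB^{\gamma-\eta}}|w|_\sigma$.
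\item[\rm c)] If $|\sigma|<\gamma+\frac12$, then $|\psi w|_\sigma\lesssim(\|\psi\|_{L^\infty}+\|\nabla\psi\|_{\BB^{\gamma-1/2}})|w|_\sigma$.
\item[\rm d)] If $|\sigma|<\gamma$ and $|\partial^\beta\mathfrak p(\xi)|\le C_\beta(\mu+|\xi|)^{\sigma-|\beta|}$ for all $\beta$, then $|[\mathfrak p(D),E]w|_0\lesssim\|E\|_{\BB^\gamma}|w|_\sigma$.
\item[\rm e)] If $|\sigma|\le n$ and $W$ is bounded with $|\nabla^iW|\le C\mu^i$ for $1\le i\le n$, then $|[\Lambda_\mu^\sigma,W]w|_0\lesssim|w|_\sigma$. The constant does not depend on $\|W\|_{L^\infty}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $2^{j_0}\le\mu<2^{j_0+1}$, $\Pi_{j_0}=S_{j_0}$, and $\Pi_j=\Delta_j$ for $j>j_0$. Put
\[
w_l=\sum_{|i-l|\le1}\|\Pi_iw\|_{L^2},\qquad e_j=\sum_{|i-j|\le2}\|\Delta_iE\|_{L^q},\qquad\text{so that}\quad|w|_\sigma^2\simeq\sum_{l\ge j_0}4^{l\sigma}w_l^2 .
\]
By the location of the frequencies and the H\"older and Bernstein inequalities,
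\begin{equation}\label{eq:matrix}
\|\Pi_jE\Pi_l\|_{L^2\to L^2}\lesssim
\begin{cases}
2^{\gamma\min(j,l)}e_{\max(j,l)}&\text{if }|j-l|\ge4,\\
\|S_{j+6}E\|_{L^\infty}&\text{if }|j-l|\le3 .
\end{cases}
\end{equation}
This norm is also always $O(\|E\|_{L^\infty})$. We call the blocks with $|j-l|\le3$ diagonal.

a) The diagonal blocks contribute $\|E\|_{L^\infty}|w|_r$, and $\BB^{s+1/2}\subset L^\infty$. The blocks $l\le j-4$ give the second terms of the three inequalities, because
\[
\sum_{l\le j}2^{l\gamma}w_l\lesssim2^{j(1/2-\delta)}|w|_s,\qquad\text{and}\qquad\sum_l2^{l\gamma}w_l\lesssim N^\gamma(|w|_0+N^{-n}|w|_n)\ \text{ if }0<\gamma<n .
\]
For $r>0$, the blocks $l\ge j+4$ contribute $\|E\|_{L^\infty}|w|_r$ by Schur's test. For \eqref{eq:tame} we use instead that $r+s+\frac12\ge0$, which is where $s\ge-\frac14$ is needed:
\[
2^{j(r+\gamma)}\sum_{l\ge j}e_lw_l\le2^{j(\gamma-s-1/2)}\sum_l2^{l(s+1/2)}e_l\,2^{lr}w_l\lesssim2^{j(\gamma-s-1/2)}\|E\|_{\BB^{s+1/2}}|w|_r .
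\]
This is summable in $j$.

b) Normalize $\|E\|_{\BB^{\gamma-\eta}}=1$. Then $e_j\lesssim2^{j(\eta-\gamma)}$ and $\|S_{j+6}E\|_{L^\infty}\lesssim2^{j\eta}$. Hence $2^{j(\sigma-\eta)-l\sigma}\|\Pi_jE\Pi_l\|$ is $O(2^{(j-l)(\sigma-\gamma)})$ for $j\ge l$, and $O(2^{(l-j)(\eta-\gamma-\sigma)})$ for $l\ge j$. Schur's test applies.

c) Take $E=\psi$, normalized in the same way. Then $e_j\lesssim2^{-j(\gamma+1/2)}$ for $j\ge4$, so $2^{(j-l)\sigma}\|\Pi_j\psi\Pi_l\|\lesssim2^{-|j-l|(\gamma+1/2-|\sigma|)}$.

d) Normalize $\|E\|_{\BB^\gamma}=1$. Off the diagonal, \eqref{eq:matrix} gives $2^{-l\sigma}\|\Pi_j[\mathfrak p(D),E]\Pi_l\|\lesssim2^{-|j-l|(\gamma-|\sigma|)}$. In a diagonal block we may replace $E$ by $S_{j+6}E$, and $\mathfrak p(D)$ by $\mathfrak p(D)\sum_{|i-j|\le4}\Pi_i$. The convolution kernel of the latter has first absolute moment $O(2^{j(\sigma-1)})$, while $\|\nabla S_{j+6}E\|_{L^\infty}\lesssim2^j$. So the block has norm $O(2^{j\sigma})$.

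e) The function $W-S_{j_0}W$ satisfies the hypothesis of \eqref{eq:mult} with $l=n$. The function $S_{j_0}W$ has only diagonal blocks. They are bounded as in d), since $\|\nabla S_{j_0}W\|_{L^\infty}\lesssim\mu\lesssim2^j$.
\end{proof}

\section{Linearized VFP}\label{sec:lin}

In terms of $u$, equation \eqref{eq:VFP} reads
\begin{equation}\label{eq:u}
(\partial_t+P+\II)u=-\nabla\psi_u\cdot b^*u,\qquad P=v\cdot\nabla_x-\nabla V_\star\cdot\nabla_v+\nu\,b^*\cdot b .
\end{equation}
We set $\LL=-P-\II$. On a compact time interval $I$, sources are measured in $Y^\sigma=L^1(I;X^\sigma)+L^2(I;X^{\sigma,-1})$. Solutions are measured in the space $Z^\sigma=Z^\sigma(I)$ of those $u\in\CC(I;X^\sigma)$ for which
\[
\|u\|_{Z^\sigma}=\|u\|_{L^\infty X^\sigma}+\|u\|_{L^2X^{\sigma,1}}+\|\omega u\|_{L^2_tH_x^{\sigma+1/2}H_v^{-3/2}}<\infty .
\]
Since $\sqrt M$ and $v\sqrt M$ lie in $H_v^{3/2}$, the bound \eqref{eq:pot} gives
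\begin{equation}\label{eq:field}
\|\nabla\psi_u\|_{L^2\BB^{\sigma+1/2}}+\|\nabla\cdot\KK J_u\|_{L^2\BB^{\sigma+1/2}}\lesssim\|u\|_{Z^\sigma},
\end{equation}
with a constant independent of $I$.

\subsection{An averaging lemma}

We use the multiplier of \cite{JLT}, smoothed at low frequencies. The force term below is needed only at the endpoint, where it matters that the constant does not involve $\|E\|_{L^2L^\infty}$.

\begin{lem}\label{lem:avg}
Let $U\in\CC(I;X^0)\cap L^2(I;X^{0,1})$ solve $(\partial_t+v\cdot\nabla_x)U=E\cdot\nabla_vU+G$ with $G\in Y^0$. Assume that $E=0$, or that $\gamma>0$ and $E=E(t,x)\in L^2L^\infty$ is real with $\|E\|_{L^2\BB^\gamma}\le1$. Then
\[
\|U\|_{L^2_tH_x^{1/2}H_v^{-3/2}}\lesssim\|U\|_{L^\infty X^0}+\|U\|_{L^2X^{0,1}}+\|G\|_{Y^0}.
\]
\end{lem}

\begin{proof}
Let $\mathfrak p_i(\xi)=\xi_i/\la\xi\ra$ and $A=\sum_i\mathfrak p_i(D_x)\mathfrak p_i(D_v)$. This operator is self-adjoint on $X^0$ and bounded on $X^0$ and $X^{0,1}$. In the Fourier variables $(\xi,\zeta)$, the operator $v\cdot\nabla_x$ becomes $-\xi\cdot\nabla_\zeta$, and the symbol of $A$ satisfies
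\[
\xi\cdot\nabla_\zeta A=\frac{|\xi|^2\la\zeta\ra^2-(\xi\cdot\zeta)^2}{\la\xi\ra\la\zeta\ra^3}\ge\frac{|\xi|^2}{\la\xi\ra\la\zeta\ra^3}.
\]
We differentiate $\la AS_jU,S_jU\ra_0$ in time, integrate over $I$ and let $j\to\infty$. With the unitary Fourier transform, this gives
\[
\int_I\!\int\frac{|\xi|^2|\widehat U|^2}{\la\xi\ra\la\zeta\ra^3}\le2\|U\|_{L^\infty X^0}^2+2\int_I|\la G,AU\ra_0|+2\int_I|\la E\cdot\nabla_vU,AU\ra_0| .
\]
The term with $G$ is at most $C\|G\|_{Y^0}(\|U\|_{L^\infty X^0}+\|U\|_{L^2X^{0,1}})$. Since $E\cdot\nabla_v$ is skew-symmetric, Lemma~\ref{lem:prod}\,d) with $\sigma=0$ gives
\[
2|\la E\cdot\nabla_vU,AU\ra_0|=\Big|\sum_i\la[\mathfrak p_i(D_x),E]\cdot\mathfrak p_i(D_v)\nabla_vU,U\ra_0\Big|\lesssim\|E\|_{\BB^\gamma}\|U\|_{0,1}\|U\|_0 .
\]
Finally, the frequencies $|\xi|\le1$ are controlled by $\|U\|_{L^2X^0}$.
\end{proof}

\subsection{Energy estimates}

\begin{prop}\label{prop:lin}
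Let $|\sigma|\le n$, $|I|\le T$, $u_0\in X^\sigma$ and $g\in Y^\sigma$. The equation $(\partial_t+P)u=g$ with initial value $u_0$ has a unique distributional solution in $L^2(I;X^\sigma)$. It belongs to $Z^\sigma$, and
\begin{equation}\label{eq:lin}
\|u\|_{Z^\sigma}\le C_T(\|u_0\|_\sigma+\|g\|_{Y^\sigma}).
\end{equation}
If $w$ is a second solution, with source $h$, then
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\la u,w\ra_\sigma+2\nu\la bu,bw\ra_\sigma=\la g,w\ra_\sigma+\la u,h\ra_\sigma+O\big(\|u\|_\sigma\|w\|_{\sigma,1}+\|u\|_{\sigma,1}\|w\|_\sigma\big).
\end{equation}
Existence, uniqueness and \eqref{eq:lin} also hold with $P+\II$ in place of $P$.
\end{prop}

\begin{proof}
\step1{Energy identity} Let $u\in L^2X^\sigma$ be a solution. Put $U_z=\Lambda^\sigma_{m(z)}(\chi_zu)$ and $W_z=\widetilde\chi(\cdot-z)\nabla V_\star$, where $\widetilde\chi\in C_c^\infty$ equals $1$ on the support of $\chi$. Then
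\begin{gather*}
(\partial_t+v\cdot\nabla_x-W_z\cdot\nabla_v+\nu b^*\cdot b)U_z=\Lambda_{m(z)}^\sigma(\chi_zg)+R_z,\\
R_z=v\cdot\Lambda_{m(z)}^\sigma(u\nabla\chi_z)+\nabla_v\cdot[\Lambda_{m(z)}^\sigma,W_z](\chi_zu).
\end{gather*}
By \eqref{eq:mult}, Lemma~\ref{lem:steady} and Lemma~\ref{lem:prod}\,e), we have $\sum_z\|R_z\|_{0,-1}^2\lesssim\|u\|_\sigma^2$.

For fixed $z$ we have $(\partial_t+v\cdot\nabla_x+\nu b^*\cdot b)U_z\in Y^0$, hence $(\partial_t+\nu b^*\cdot b)S_jU_z\in Y^0$. The standard theory of the heat equation for the self-adjoint operator $b^*\cdot b$ gives $S_jU_z\in\CC X^0\cap L^2X^{0,1}$, together with an energy identity. The term $v\cdot\nabla_x$ does not contribute to it. Applied to differences, this identity shows that $(S_jU_z)_j$ is a Cauchy sequence in that space. In the limit $W_z\cdot\nabla_v$ does not contribute either, so
\[
\frac{\dd}{\dd t}\|U_z\|_0^2+2\nu\|bU_z\|_0^2=2\la\Lambda_{m(z)}^\sigma(\chi_zg)+R_z,U_z\ra_0 .
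\]
The norms of the $U_z$ in $\CC X^0\cap L^2X^{0,1}$ are therefore square summable, and $u\in\CC X^\sigma\cap L^2X^{\sigma,1}$. Summation and polarization give \eqref{eq:energy}. Gronwall's lemma then bounds the first two terms of $\|u\|_{Z^\sigma}$, and uniqueness follows.

\step2{Averaging} The function $U=\la D_x\ra^\sigma(\omega u)$ satisfies
\begin{equation}\label{eq:omega}
(\partial_t+v\cdot\nabla_x)U=\la D_x\ra^\sigma\big(\omega g+v\cdot\nabla\omega\,u+\omega\nabla V_\star\cdot\nabla_vu-\nu\omega\,b^*\cdot bu\big).
\end{equation}
By Lemma~\ref{lem:pot}, the right side is bounded in $Y^0$ by $C(\|g\|_{Y^\sigma}+\|u\|_{L^2X^{\sigma,1}})$. Lemma~\ref{lem:avg} completes the proof of \eqref{eq:lin}.

\step3{Existence} The formal adjoint $P^*$ is obtained from $P$ by the change $v\mapsto-v$. By Step~1, test functions $\phi$ vanishing at the final time satisfy
\[
\|\phi\|_{L^\infty X^{-\sigma}}+\|\phi\|_{L^2X^{-\sigma,1}}\le C_T\|(-\partial_t+P^*)\phi\|_{L^2X^{-\sigma}} .
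\]
The Hahn-Banach theorem then gives a solution in $L^2X^\sigma$. The last assertion holds because $\II$ is bounded on $X^\sigma$.
\end{proof}

In particular $e^{-tP}$ and $e^{t\LL}$ are strongly continuous semigroups on $X^\sigma$ for $|\sigma|\le n$. If the source has the form $b^*\cdot\varphi$, as is the case for $\II u$, testing against $\sqrt{F_\star}\,\phi(x)$ gives
\begin{equation}\label{eq:cont}
\partial_t\rho_u+\nabla\cdot J_u=0,
\end{equation}
and the mass is conserved.

\subsection{Hypoellipticity}

\begin{lem}\label{lem:hypo}
For $-n\le\sigma\le r\le n$ and $0<t\le1$,
\begin{equation}\label{eq:smooth}
\|e^{-tP}u_0\|_r\lesssim t^{-\frac32(r-\sigma)}\|u_0\|_\sigma .
\end{equation}
If moreover $r<\sigma+\frac13$ and $|I|\le1$, the solution of $(\partial_t+P)u=g$ satisfies
\begin{equation}\label{eq:L2gain}
\|u\|_{L^2X^r}\lesssim\|u_0\|_\sigma+\|g\|_{L^2X^{\sigma,-1}} .
\end{equation}
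\end{lem}

\begin{proof}
Let $0\le j<n$ be an integer, $u_0\in C_c^\infty$ and $u=e^{-tP}u_0\in Z^{j+1}$. One computes
\[
(\partial_t+P)bu=-au-\nu bu,\qquad(\partial_t+P)au=(\nabla^2V_\star)bu .
\]
By Lemma~\ref{lem:steady}, $\nabla^2V_\star$ maps $X^{j+1}$ to $X^j$. So $au,bu\in Z^j$ by Proposition~\ref{prop:lin}. Put
\[
B_0=\|bu\|_j,\quad B_1=\|bu\|_{j,1},\quad A_0=\|u\|_{j+1},\quad A_1=\|u\|_{j+1,1}.
\]
From \eqref{eq:energy} and Lemma~\ref{lem:norms} we obtain
\begin{align*}
\tfrac{\dd}{\dd t}\|u\|_j^2+\nu B_0^2&\le C\|u\|_j^2,&\tfrac{\dd}{\dd t}B_0^2+\nu B_1^2&\le CB_0(B_0+A_0),\\
\tfrac{\dd}{\dd t}\la au,bu\ra_j+cA_0^2&\le C\|u\|_j^2+CA_1B_1,&\tfrac{\dd}{\dd t}A_0^2+\nu A_1^2&\le CA_0^2 .
\end{align*}
For $t\le1$ and small $\eps>0$, define
\begin{align*}
\mathcal G&=\|u\|_j^2+\eps^3tB_0^2+\eps^5t^2\la au,bu\ra_j+\eps^6t^3A_0^2\ \ge\ \|u\|_j^2+\tfrac12\eps^6t^3A_0^2,\\
\mathcal D&=B_0^2+\eps^3tB_1^2+\eps^5t^2A_0^2+\eps^6t^3A_1^2 .
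\end{align*}
Then
\[
\mathcal G'+c\mathcal D\lesssim\|u\|_j^2+\eps^3B_0^2+\eps^3tB_0A_0+\eps^5t^2A_1B_1+\eps^6t^2A_0^2\lesssim\|u\|_j^2+\eps^{1/2}\mathcal D .
\]
For small $\eps$ this gives $\mathcal G'\le C\mathcal G$, hence \eqref{eq:smooth} for $(\sigma,r)=(j,j+1)$. By duality and the semigroup property, \eqref{eq:smooth} holds for $(-n,n)$. Interpolating with the boundedness on $X^{\pm n}$ gives all the cases.

For \eqref{eq:L2gain}, the contribution of $u_0$ is handled by \eqref{eq:smooth}. Extend $g$ by zero and split Duhamel's integral according to $t-t'\in[2^{-i-1},2^{-i}]$, $i\ge0$. By \eqref{eq:lin} on this window followed by \eqref{eq:smooth}, the $i$-th piece has $X^r$ norm at most
\[
C\,2^{\frac32i(r-\sigma)}\|g\|_{L^2(t-2^{-i},t;X^{\sigma,-1})} .
\]
Its $L^2_t$ norm is at most $C2^{\frac i2(3(r-\sigma)-1)}\|g\|_{L^2X^{\sigma,-1}}$, which is summable.
\end{proof}

\subsection{Exponential decay}

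We use the hypocoercivity theorem for the equation without interaction, see \cite[Theorem 10]{DMS} or \cite[Theorems 35 and A.8]{Vil}. It states that if $V_\star\in C^2$, $|\nabla^2V_\star|\le C\la\nabla V_\star\ra$ and the probability density $e^{-V_\star}$ satisfies a Poincar\'e inequality, then
\begin{equation}\label{eq:DMS}
\|e^{-tP}u_0\|_0\le Ce^{-ct}\|u_0\|_0\qquad\text{for }u_0\in X^0_0 .
\end{equation}
The constants depend only on $d$, $\nu$ and the constants in these two hypotheses.

\begin{prop}\label{prop:decay}
Let $|\sigma|\le n$. The semigroup $e^{t\LL}$ decays exponentially on $X^\sigma_0$ if and only if $F_\star$ is spectrally stable.
\end{prop}

\begin{proof}
Let $u=e^{t\LL}u_0$ with $u_0\in X^\sigma$, and let $r=\min(n,\sigma+\frac12)$. By \eqref{eq:field} and \eqref{eq:I}, $\II u\in L^2X^r$. Then \eqref{eq:lin} and \eqref{eq:smooth} show that $e^{t\LL}$ maps $X^\sigma$ to $X^r$ for $t>0$. By iteration, $e^{\LL}$ maps $X^{-n}$ to $X^n$. Writing $e^{t\LL}=e^\LL e^{(t-2)\LL}e^\LL$, we see that exponential decay does not depend on $\sigma$. We take $\sigma=0$.

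By the uniqueness in Proposition~\ref{prop:lin}, the nonzero solutions of \eqref{eq:eigen} correspond exactly to the eigenvectors of the generator on $X^0_0$. So decay implies spectral stability.

Conversely, $u\mapsto\rho_u$ is compact from $X^1$ to $L^1\cap L^2$, because $\la x\ra^{2d}\rho_u$ is bounded in $H^1$. By \eqref{eq:smooth}, $\II e^{-tP}$ is compact on $X^0_0$ for $t>0$. Therefore
\[
e^{T\LL}-e^{-TP}=-\int_0^Te^{(T-t)\LL}\,\II e^{-tP}\dd t
\]
is compact \cite[Theorem C.7]{EN}. By \eqref{eq:DMS}, $e^{T\LL}$ is at distance less than $1$ from a compact operator for large $T$. Such a semigroup decays exponentially unless its generator has an eigenvalue with $\Re\lambda\ge0$ \cite[Theorem V.3.7]{EN}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\phi\in X^0_0$ be an eigenvector of $\LL$ with eigenvalue $\lambda$, and let $u$ be the real or the imaginary part of $e^{\lambda t}\phi$. We use the linearized free energy of \cite{ADLT,GH},
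\[
Q=\la u,w\ra_0\ge c_Q\|u\|_0^2,\qquad\text{where}\quad w=u+\sqrt{F_\star}\,\KK^{\rm e}\rho_u .
\]
Note that $J_u=\int\sqrt{F_\star}\,bu\,\dd v$, so $\|J_u\|_{L^1\cap L^2}\lesssim\|bu\|_0$. For $\sigma=0$ the error term in \eqref{eq:energy} vanishes, since $\sum_z\chi_z\nabla\chi_z=0$. Together with \eqref{eq:cont}, this gives
\[
Q'+2\nu\|bu\|_0^2=-2\int J_u\cdot\nabla\KK^{\rm o}\rho_u\lesssim\overline\kappa^{\rm o}\|u\|_0\|bu\|_0 .
\]
Hence $\|bu\|_{L^2X^0}\lesssim\|u(0)\|_0+\overline\kappa^{\rm o}\|u\|_{L^2X^0}$ on $[0,T]$, uniformly in $T$. Next,
\[
(\partial_t+P)w=-\sqrt{F_\star}\,\big(\nabla\cdot\KK^{\rm e}J_u+v\cdot\nabla\KK^{\rm o}\rho_u\big).
\]
Let $w^\perp$ be the orthogonal projection of $w$ on $X^0_0$. This projection commutes with $e^{-tP}$, and $Q=\la u,w^\perp\ra_0$. By \eqref{eq:DMS},
\[
c_Q\|u\|_{L^2X^0}\le\|w^\perp\|_{L^2X^0}\lesssim\|u(0)\|_0+\|bu\|_{L^2X^0}+\overline\kappa^{\rm o}\|u\|_{L^2X^0}\lesssim\|u(0)\|_0+\overline\kappa^{\rm o}\|u\|_{L^2X^0}.
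\]
By the proof of Lemma~\ref{lem:steady}, the constants have the stated dependence. For small $\overline\kappa^{\rm o}$ we obtain $e^{\lambda t}\phi\in L^2(0,\infty;X^0)$, so $\Re\lambda<0$.
\end{proof}

\section{Non-linear VFP}\label{sec:nonlin}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:tame} and \eqref{eq:field}, on any interval and for $s\le r\le n$,
\begin{equation}\label{eq:bil}
\|\nabla\psi_u\cdot b^*w\|_{Y^r}\lesssim\|w\nabla\psi_u\|_{L^2X^r}\lesssim\|u\|_{Z^s}\|w\|_{Z^r}+\|u\|_{Z^r}\|w\|_{Z^s}.
\end{equation}

\step1{Existence and decay} Fix $T>0$. By \eqref{eq:lin}, \eqref{eq:bil} with $r=s$ and the contraction principle, equation \eqref{eq:u} has a solution in $Z^s([0,T])$ for all small $u_0\in X^s$. Two such solutions satisfy
\begin{equation}\label{eq:loc}
\|u-\widetilde u-e^{t\LL}(u_0-\widetilde u_0)\|_{Z^s([0,T])}\le C_T(\|u_0\|_s+\|\widetilde u_0\|_s)\|u_0-\widetilde u_0\|_s .
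\end{equation}
By Proposition~\ref{prop:decay} we can choose $T$ so that $e^{T\LL}$ has norm at most $\frac14$ on $X^s_0$. On a small ball of $X^s_0$, the map $u_0\mapsto u(T)$ then fixes $0$ and is $\frac12$-Lipschitz. Iteration gives a global solution and \eqref{eq:Lip}.

\step2{Uniqueness} Let $\widetilde u\in\CC X^s$ be another solution. If $\nabla\psi_{\widetilde u}\in L^2\BB^{s+1/2}$, then $\widetilde u\in Z^s$ by \eqref{eq:tame} and Proposition~\ref{prop:lin}. Suppose instead that $s\ge0$ and $\nabla\psi_{\widetilde u}\in L^2L^\infty$. Then $\widetilde u\in Z^0$. By \eqref{eq:tame2} and \eqref{eq:field}, $\widetilde u\in Z^\sigma$ with $0\le\sigma<s$ implies $\widetilde u\in Z^{\min(s,\sigma+\delta)}$. So again $\widetilde u\in Z^s$.

If $\widetilde u(t_0)=u(t_0)$, the norms of $u$ and $\widetilde u$ in $Z^s([t_0,t_0+\tau])$ tend to $\|u(t_0)\|_s\le CR$ as $\tau\to0$. For small $R$, \eqref{eq:lin} and \eqref{eq:bil} then force $u=\widetilde u$ on $[t_0,t_0+\tau]$ for some $\tau>0$. By continuity, $u=\widetilde u$ everywhere.

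\step3{Regularization in position} Let $T_0\le1$ be small. On $[0,T_0]$, let $\Phi(w)$ be the solution of
\[
(\partial_t+P)\Phi(w)=-\II w-\nabla\psi_w\cdot b^*w,\qquad\Phi(w)(0)=u_0 .
\]
The iterates $\Phi^l(0)$ have $Z^s$ norm $O(\|u_0\|_s)$ and converge to $u$ in $Z^s$. Define
\[
\mathcal N(w)=\sup_{0<\tau\le T_0}\tau^{\frac32(n-s)}\|w\|_{Z^n([\tau/2,\tau])}.
\]
Let $w$ be an iterate with $\mathcal N(w)<\infty$. We use Duhamel's formula from the time $\tau/4$, with \eqref{eq:smooth}, \eqref{eq:lin} and \eqref{eq:bil} for $r=n$:
\[
\|\Phi(w)\|_{Z^n([\tau/2,\tau])}\lesssim\tau^{-\frac32(n-s)}\|u_0\|_s+(T_0+\|u_0\|_s)\|w\|_{Z^n([\tau/4,\tau])}.
\]
Thus $\mathcal N(\Phi(w))\le C\|u_0\|_s+\frac12\mathcal N(w)$ for small $T_0$ and $R$. The iterates satisfy $\mathcal N\le2C\|u_0\|_s$, and this bound passes to the weak limit. Interpolation gives \eqref{eq:regx} for $t\le T_0$. For larger $t$, apply this bound from the time $t-T_0$ and use \eqref{eq:Lip}.

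\step4{Regularization in velocity} Let $s\ge0$ and $t\le T_0$. Since $u\in L^2X^{0,1}$, there is $t'\in(t/2,t)$ with $\|bu(t')\|_0\lesssim t^{-1/2}\|u_0\|_s$. The function $w=bu$ solves
\[
(\partial_t+P)w=-(\nabla\psi_u\cdot b^*)w-\nu w-au-(u+\sqrt{F_\star})\nabla\psi_u .
\]
On $[t',t]$ we have $w\in L^2X^n$ and $\nabla\psi_u\in L^\infty\BB^n$ by Step~3. As $2n>\gamma$, their product lies in $L^2X^0$ by the H\"older and Sobolev inequalities. Hence $w\in Z^0([t',t])$, and on this interval
\[
\|w\|_{Z^0}\lesssim\|w(t')\|_0+(\|\nabla\psi_u\|_{L^2L^\infty}+T_0)\|w\|_{Z^0}+\|u\|_{L^1X^1}+\|u_0\|_s .
\]
The second term is absorbed, and $\|u\|_{L^1(t',t;X^1)}\lesssim t^{-1/2}\|u_0\|_s$ by Step~3. This proves \eqref{eq:regv} for $t\le T_0$. Larger times are treated as before.

\step5{The converse} The local theory, including \eqref{eq:loc} and uniqueness, does not use spectral stability. So if $u^\eps$ is the solution with datum $\eps u_0\in X^s_0$, then $\eps^{-1}u^\eps(t)\to e^{t\LL}u_0$ for each $t$ as $\eps\to0$. Thus \eqref{eq:Lip} implies the exponential decay of $e^{t\LL}$ on $X^s_0$, and Proposition~\ref{prop:decay} concludes. \qed

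\subsection{The linear equation with a critical field}

At the endpoint, \eqref{eq:field} only bounds the field in $L^2\BB^\gamma$, which does not embed in $L^2L^\infty$. The force can then no longer be treated as a source. For a real potential $\psi(t,x)$, set
\[
[\psi]=\|\psi\|_{L^\infty L^\infty}+\|\nabla\psi\|_{L^\infty\BB^{\gamma-1/2}}+\|\nabla_{t,x}\psi\|_{L^2\BB^\gamma}.
\]

\begin{prop}\label{prop:crit}
Let $|\sigma|<\min(\gamma,n)$ and $|I|\le1$. There is $\delta>0$ such that, if $[\psi]\le\delta$, $u_0\in X^\sigma$ and $g\in L^2X^{\sigma,-1}$, then the equation
\begin{equation}\label{eq:crit}
(\partial_t+P+\II)u+\nabla\psi\cdot b^*u=g
\end{equation}
with initial value $u_0$ has a unique solution in $L^\infty X^\sigma$. It belongs to $Z^\sigma$, and $\|u\|_{Z^\sigma}\lesssim\|u_0\|_\sigma+\|g\|_{L^2X^{\sigma,-1}}$.
\end{prop}

\begin{proof}
Fix $0<\eta<\frac16$ with $|\sigma|+\eta<\min(\gamma,n)$.

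\step1{Regular potentials} Suppose first that $\psi$ has bounded frequency support in $x$. A solution $u\in Z^\sigma$ then exists, by Proposition~\ref{prop:lin} and iteration on short intervals. Put
\[
\Theta=\|u_0\|_\sigma+\|g\|_{L^2X^{\sigma,-1}}+(\delta+|I|^{1/2})\|u\|_{Z^\sigma}.
\]
By Lemma~\ref{lem:prod}\,b), $(\partial_t+P)u$ is $O(\Theta)$ in $L^2X^{\sigma-\eta,-1}$. So \eqref{eq:L2gain} gives
\begin{equation}\label{eq:gain}
\|u\|_{L^2X^{\sigma+\eta}}\lesssim\Theta .
\end{equation}
We remove the symmetric part $\frac12v\cdot\nabla\psi$ of the force term by setting $w=e^{\psi/2}u$. By Lemma~\ref{lem:prod}\,c) at the levels $\sigma$ and $\sigma+\frac12$, and by the exponential series, $\|w\|_{Z^\sigma}\simeq\|u\|_{Z^\sigma}$. The new equation is
\[
(\partial_t+P)w=\nabla\psi\cdot\nabla_vw+h,\qquad h=e^{\psi/2}\big(g-\II u+\tfrac12u\,\partial_t\psi\big).
\]
By Lemma~\ref{lem:prod}\,b) and \eqref{eq:gain}, $\|u\,\partial_t\psi\|_{L^1X^\sigma}\lesssim\Theta$. Hence $\|h\|_{Y^\sigma}\lesssim\Theta$.

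Since $\nabla\psi\cdot\nabla_v$ is skew-symmetric on $L^2$, Lemma~\ref{lem:prod}\,d) gives
\[
|\la\nabla\psi\cdot\nabla_vw,w\ra_\sigma|=\Big|\sum_z\big\la[\Lambda_{m(z)}^\sigma,\nabla\psi]\cdot\nabla_v(\chi_zw),\Lambda_{m(z)}^\sigma(\chi_zw)\big\ra_0\Big|\lesssim\|\nabla\psi\|_{\BB^\gamma}\|w\|_{\sigma,1}\|w\|_\sigma .
\]
By \eqref{eq:energy} and Gronwall's lemma, $\|w\|_{L^\infty X^\sigma}+\|w\|_{L^2X^{\sigma,1}}\lesssim\Theta$.

Next, $U=\la D_x\ra^\sigma(\omega w)$ solves $(\partial_t+v\cdot\nabla_x)U=\nabla\psi\cdot\nabla_vU+G$. Here $G$ is the right side of \eqref{eq:omega} with $(w,h)$ in place of $(u,g)$, plus the term $[\la D_x\ra^\sigma,\nabla\psi]\cdot\nabla_v(\omega w)$. This term is $O(\Theta)$ in $L^1X^0$ by Lemma~\ref{lem:prod}\,d). Lemma~\ref{lem:avg} now yields $\|u\|_{Z^\sigma}\simeq\|w\|_{Z^\sigma}\lesssim\Theta$. This proves the estimate when $\delta$ and $|I|$ are small, and then for $|I|\le1$ by subdivision.

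\step2{General potentials} Decrease $\delta$ so that Step~1 applies to all the $S_j\psi$ at the three levels $\sigma$ and $\sigma\pm\eta$. Let $u_j$ be the solution associated with $S_j\psi$. The difference $u_j-u_l$ solves the equation with potential $S_j\psi$, zero initial value and source $\nabla(S_l-S_j)\psi\cdot b^*u_l$. If $u_0$ and $g$ have regularity $\sigma+\eta$, this source tends to $0$ in $L^2X^{\sigma,-1}$ by Lemma~\ref{lem:prod}\,b). So $(u_j)$ converges in $Z^\sigma$. By density and the uniform bound, it converges for all data of regularity $\sigma$. The limit solves \eqref{eq:crit}, again by Lemma~\ref{lem:prod}\,b).

Finally, let $u\in L^\infty X^\sigma$ be a solution with $u_0=0$ and $g=0$. It lies in $Z^{\sigma-\eta}$ by Proposition~\ref{prop:lin}. It solves the equation with potential $S_j\psi$ and source $\nabla(S_j\psi-\psi)\cdot b^*u$, which tends to $0$ in $L^2X^{\sigma-\eta,-1}$. Step~1 gives $u=0$.
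\end{proof}

\subsection{Proof of Theorem~\ref{thm:end}}

Here $s=\gamma-\frac12>-\frac14$, so $\gamma>\frac14$ and $|s|<\min(\gamma,n)$. Fix $0<\eta<\frac16$ with $|s|+2\eta<\min(\gamma,n)$. We use Proposition~\ref{prop:crit} at the levels $s$ and $s\pm\eta$. Let $\mathcal U_\psi u_0$ denote the solution of \eqref{eq:crit} with $g=0$ on $[0,1]$. It satisfies \eqref{eq:cont}.

By Lemma~\ref{lem:pot} and Bernstein's inequality, $\|\psi_u\|_{L^\infty}+\|\nabla\psi_u\|_{\BB^{\gamma-1/2}}\lesssim\|u\|_s$. With \eqref{eq:field}, this shows that $[\psi_u]\lesssim\|u\|_{Z^s}$ whenever $u$ satisfies \eqref{eq:cont}. Let $w,\widetilde w$ be two such functions, small in $Z^s$. Subtracting the equations and using Lemma~\ref{lem:prod}\,b) and \eqref{eq:field}, we get
\begin{equation}\label{eq:diff}
\|(\mathcal U_{\psi_w}-\mathcal U_{\psi_{\widetilde w}})u_0\|_{Z^{\sigma-\eta}}\lesssim\|w-\widetilde w\|_{Z^{s-\eta}}\|u_0\|_\sigma,\qquad\sigma\in\{s,s+\eta\}.
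\end{equation}

\step1{Existence on $[0,1]$} Let $u^0=0$ and $u^{l+1}=\mathcal U_{\psi_{u^l}}u_0$. For small $u_0$ we have $\|u^l\|_{Z^s}\lesssim\|u_0\|_s$ for all $l$. By \eqref{eq:diff} with $\sigma=s$, the sequence converges in $Z^{s-\eta}$ to some $u$. By Lemma~\ref{lem:prod}\,b), the products $u^{l+1}\nabla\psi_{u^l}$ converge in $L^2X^{s-2\eta}$, so $u$ solves \eqref{eq:u}. By lower semicontinuity, $\|u\|_{L^\infty X^s}+[\psi_u]\lesssim\|u_0\|_s$. Hence $u=\mathcal U_{\psi_u}u_0\in Z^s$ by Proposition~\ref{prop:crit}.

\step2{Uniqueness and continuity} By \eqref{eq:diff}, two solutions that are small in $Z^s$ satisfy
\begin{equation}\label{eq:weakLip}
\|u-\widetilde u\|_{Z^{s-\eta}}\lesssim\|u_0-\widetilde u_0\|_{s-\eta}.
\end{equation}
The same holds on shorter intervals. Let $\widetilde u$ be any solution in the class of the theorem, with $\|\widetilde u(t_0)\|_s$ small. Then $[\psi_{\widetilde u}]$ is small on a short interval starting at $t_0$, so $\widetilde u$ is small in $Z^s$ there by Proposition~\ref{prop:crit}. Uniqueness follows from \eqref{eq:weakLip} by continuation.

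Now let $\widetilde u_0\to u_0$ in $X^s$. By \eqref{eq:weakLip} and \eqref{eq:diff} with $\sigma=s+\eta$, we have $\mathcal U_{\psi_{\widetilde u}}\phi\to\mathcal U_{\psi_u}\phi$ in $Z^s$ for every $\phi\in X^{s+\eta}$. These operators are uniformly bounded from $X^s$ to $Z^s$. So $\widetilde u\to u$ in $Z^s([0,1])$.

\step3{Decay} The proof of \eqref{eq:gain} applies to $u$. It gives a time $t'\in(0,1)$ with $\|u(t')\|_{s+\eta}\lesssim\|u_0\|_s$. From that time on, Theorem~\ref{thm:main} applies with the index $s+\eta$. Its solution lies in the class of Theorem~\ref{thm:end}, by \eqref{eq:field} and \eqref{eq:cont}. This gives a global solution and \eqref{eq:decay}. Step~2 gives continuity with respect to the data on bounded time intervals, and \eqref{eq:decay} extends it to $[0,\infty)$. \qed

\section{Optimality of the regularity}\label{sec:ill}

\subsection{Approximate solutions}

Let $N\to\infty$ be a frequency parameter, let $l\in\{0,n\}$, and set $\Nt u=\|u\|_0+N^{-l}\|u\|_l$. In the next lemma, all quantities except the implicit constants may depend on $N$.

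\begin{lem}\label{lem:approx}
Assume that $\Nt{w\nabla\psi_u}\le L\Nt u\,\Nt w$ for all $u,w$. Let $u^\app\in\CC([0,\tau];X^l)$, with $\tau\le1$, solve \eqref{eq:u} up to a remainder $\mathcal R$. Let $u_0\in X^l$ and suppose that
\[
\sup_{[0,\tau]}\Nt{u^\app}\le A,\qquad LA\sqrt\tau=O(1),\qquad\vartheta:=\Nt{u_0-u^\app(0)}+\int_0^\tau\Nt{\mathcal R}\,\dd t=o(A).
\]
Then, for large $N$, \eqref{eq:u} has a solution $u\in Z^l([0,\tau])$ with datum $u_0$, and $\sup_{[0,\tau]}\Nt{u-u^\app}\lesssim\vartheta$.
\end{lem}

\begin{proof}
Let $e=u-u^\app$. On a subinterval $I=[t_0,t_1]$, the estimate \eqref{eq:lin} at the levels $0$ and $l$ gives
\[
\sup_I\Nt e\le C\Big(\Nt{e(t_0)}+\vartheta+L|I|^{1/2}\big(A+\sup_I\Nt e\big)\sup_I\Nt e\Big),
\]
and a similar bound for differences. Cut $[0,\tau]$ into $O(1)$ intervals on which $CLA|I|^{1/2}$ is small. On each of them, the contraction principle constructs $e$ with $\sup_I\Nt e\le2C(\Nt{e(t_0)}+\vartheta)=o(A)$.
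\end{proof}

\subsection{Singular kernels}

In this subsection the hypotheses of Theorem~\ref{thm:ill}\,a) hold. We set
\[
\eps=N^{s-\gamma}\to0,\qquad\kappa=\lim_{N\to\infty}N\eps^2=\begin{cases}1&\text{if }s=\gamma-\frac12,\\0&\text{if }s<\gamma-\frac12.\end{cases}
\]
Let $B$ be the open unit ball of $\R^d$. A \emph{profile} is a real function $U=\sum_\zeta U_\zeta(t,y,v)e^{i\zeta\theta}$, with finitely many frequencies $\zeta\in\R$ and with $U_\zeta(0)\in C_c^\infty(\R^d\times B)$, such that
\begin{equation}\label{eq:profile}
(\partial_t+\kappa v\cdot\nabla_y+\nu\zeta^2-i\zeta\EE)U_\zeta=0,\qquad\EE=c_0\,\partial_{y_1}|D_y|^{-\alpha}\int U_0\,\dd v .
\end{equation}
The mode $U_0$ is freely transported, so $\EE$ depends linearly on $U_0(0)$. All the modes are then explicit:
\begin{equation}\label{eq:explicit}
U_\zeta(T,y,v)=\exp\Big(-\nu\zeta^2T+i\zeta\int_0^T\EE\big(t,y-\kappa(T-t)v\big)\dd t\Big)\,U_\zeta(0,y-\kappa Tv,v).
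\end{equation}
We write $\|U\|_*^2=\sum_\zeta\|U_\zeta\|^2_{\dot H^s_yL^2_v}$. This is finite because $s>-\frac d2$.

\begin{lem}\label{lem:profile}
Let $U$ be a profile and $T>0$. For large $N$, one can associate with $U$ a solution $u_N\in Z^n([0,\eps^2T])$ of \eqref{eq:u} with zero mass, such that $u_N=0$ if $U=0$, and such that the datum $F_\ini$ is nonnegative if $U(0)\ge0$. For any two profiles,
\[
\limsup_{N\to\infty}\|(u_N-\widetilde u_N)(0)\|_s\le C\|(U-\widetilde U)(0)\|_*,\qquad\liminf_{N\to\infty}\|(u_N-\widetilde u_N)(\eps^2T)\|_s\ge c\|(U-\widetilde U)(T)\|_* .
\]
The constants $C,c>0$ do not depend on the profiles or on $T$.
\end{lem}

\begin{proof}
\step1{Construction} Take $l=n$. By \eqref{eq:I} and Bernstein's inequality,
\[
\|\nabla\psi_u\|_{L^\infty}\lesssim\sum_j2^{j\gamma}\min(\|u\|_0,2^{-jn}\|u\|_n)\lesssim N^\gamma\Nt u .
\]
With \eqref{eq:tame3}, this shows that we may take $L=CN^\gamma$ in Lemma~\ref{lem:approx}. Define
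\[
\sqrt{F_\star}\,u^\app=f^\app=N^{\frac d2-s}\,U\Big(\frac t{\eps^2},Nx,v,\frac{v_1}\eps\Big),\qquad0\le t\le\tau=\eps^2T .
\]
For large $N$ it is supported in $B\times B$, and $\Nt{u^\app}\le A:=C_UN^{-s}$. Thus $LA\sqrt\tau=O(1)$.

The density of $f^\app$ is $N^{d/2-s}\varrho_N(t/\eps^2,Nx)$. Integrating by parts in $v_1$, we see that $\varrho_N\to\int U_0\,\dd v$ in $C_c^\infty$, uniformly on $[0,T]$. Since $\gamma=1+\frac d2-\alpha$,
\[
\eps\,(\nabla\psi_{u^\app})(\eps^2t,y/N)=c_0\nabla_y(\mu_0^2N^{-2}-\Delta_y)^{-\alpha/2}\varrho_N(t,y).
\]
As $|\xi|^{1-\alpha}$ is locally integrable, this converges uniformly together with all its $y$ derivatives. The first component of the limit is $\EE$.

Insert $F_\star+f^\app$ in \eqref{eq:VFP}. The terms of relative size $\eps^{-2}$ come from $\partial_t$, from $v\cdot\nabla_x$, and from $\nu\partial_{v_1}^2$ and $\partial_1\psi_{u^\app}\partial_{v_1}$ acting on the phase. By \eqref{eq:profile} they cancel up to $o(\eps^{-2})$. The other terms have relative size $O(\eps^{-1})$; for $\II u^\app$ this follows from \eqref{eq:I}. Hence $\int_0^\tau\Nt{\mathcal R}\,\dd t=o(N^{-s})$.

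The mass $m_N$ of $f^\app(0)$ is $O(N^{-d/2-s})$, which is both $o(1)$ and $o(N^{-s})$. We take $F_\ini=(1-m_N)F_\star+f^\app(0)$. Lemma~\ref{lem:approx} gives a solution $u_N=u^\app+e$ with $\Nt e=o(N^{-s})$.

\step2{Norms} For $f$ supported in $B\times B$ one has $\|f/\sqrt{F_\star}\|_s\simeq\|f\|_{H^s_xL^2_v}$. By scaling and the asymptotic orthogonality of the phases, $\|f^\app(\eps^2t)\|_{H^s_xL^2_v}\to\|U(t)\|_*$. The same holds for differences. This proves the upper bound. It also proves the lower bound when $s\ge0$, since then $\|e\|_s\lesssim N^s\Nt e\to0$.

Let $s<0$, and let $\phi(x,v)$ be a fixed test function equal to $1$ on $B\times B$. For fixed $\delta>0$ and $N\ge1/\delta$, we have $\|u\|_s\ge c\|\Lambda^s_{\delta N}(\phi\sqrt{F_\star}\,u)\|_0$. The contribution of $e$ to the right side is $O((\delta N)^s\|e\|_0)\to0$. We obtain the lower bound with $(\delta^2-\Delta_y)^{s/2}$ in place of $|D_y|^s$, and we let $\delta\to0$.
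\end{proof}

By a diagonal argument, it now suffices to exhibit suitable profiles.

\begin{proof}[Proof of Theorem~\ref{thm:ill}\,{\rm a)}]
For real $h\in C_c^\infty(\R^d\times B)$, let $\EE_h$ be the field generated by $U_0(0)=h$.

\step1{A small datum with a large effect} We claim that there are $h$, arbitrarily small in $\dot H^s_yL^2_v$, and $\zeta,T>0$ such that
\begin{equation}\label{eq:pi}
\zeta^2T=1,\qquad\zeta\int_0^T\EE_h(t,0)\,\dd t=\pm\pi .
\end{equation}
If $\kappa=0$, the field does not depend on time. Choose $h_0\ge0$ with $|\EE_{h_0}(0)|=\pi$, and take $h=\zeta h_0$ with $\zeta$ small.

If $\kappa=1$, take $\zeta=T=1$ and consider the linear form
\[
\ell(h)=\int_0^1\EE_h(t,0)\,\dd t=\frac{ic_0}{(2\pi)^d}\int_{\R^d}\int_B\frac{\xi_1}{|\xi|^\alpha}\Big(\int_0^1e^{-it\xi\cdot v}\dd t\Big)\widehat h(\xi,v)\,\dd v\,\dd\xi .
\]
The inner time integral is bounded below in modulus on the slab $|\xi\cdot v|\le1$. Since $1-2\alpha-2s=-d$,
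\[
\int_{|\xi|>1}\frac{\xi_1^2}{|\xi|^{2\alpha+2s}}\int_B\Big|\int_0^1e^{-it\xi\cdot v}\dd t\Big|^2\dd v\,\dd\xi\gtrsim\int_{|\xi|>1}\frac{\xi_1^2}{|\xi|^{d+2}}\,\dd\xi=\infty .
\]
So $\ell$ is unbounded on $C_c^\infty(\R^d\times B)$, both for the norm of $\dot H^s_yL^2_v$ and for that of $H^s_yL^2_v$. This proves the claim.

When $s\ge0$ we can also take $h\ge0$. Indeed, the kernel of $\la D_y\ra^{-s}$ is nonnegative, so $h^\sharp=\la D_y\ra^{-s}|\la D_y\ra^sh|$ satisfies $h^\sharp\ge|h|$ and has the same $H^s_yL^2_v$ norm as $h$. Multiply $h^\sharp$ by a slowly varying cutoff in $y$, equal to $1$ on the support of $h$, and mollify both $h^\sharp$ and $h^\sharp+h$. This gives two nonnegative test functions of norm $O(\|h\|_{H^s_yL^2_v})$, and one of them satisfies $|\ell|\ge\frac13|\ell(h)|$.

\step2{Decoherence} Fix $0\le g_0\in C_c^\infty(\R^d\times B)$ with $\|g_0\|_{\dot H^s_yL^2_v}=c_1R$, where $c_1$ is small. For $r,r'\in(0,1)$, the function $g=r^{s-d/2}(r')^{-d/2}g_0(y/r,v/r')$ has the same norm. With $h,\zeta,T$ as in Step~1, take
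\[
U(0)=g\,(1+\cos\zeta\theta),\qquad\widetilde U(0)=U(0)+h .
\]
By Lemma~\ref{lem:profile}, the corresponding data lie in $\mathcal O^s_R$ for large $N$, and their distance is $O(\|h\|_{\dot H^s_yL^2_v})$.

For fixed $r$, the field $\EE_g$ and all its derivatives are $O((r')^{d/2})$ on $[0,T]$. Write \eqref{eq:explicit} in the variables $(y/r,v/r')$, and let first $r'\to0$ and then $r\to0$. The rescaled $U_\zeta(T)$ converges in $C_c^\infty$ to $\frac12e^{-\nu}g_0$. By \eqref{eq:pi}, the rescaled $\widetilde U_\zeta(T)$ converges to $-\frac12e^{-\nu}g_0$. So $\|(U-\widetilde U)(T)\|_*\ge\frac12e^{-\nu}c_1R$ for suitable $r,r'$, however small $h$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}\,{\rm b)}]
Now $\kappa=0$. Take $U_0=\delta\phi(y)\varphi(v)$, where $\delta>0$ is small and $\phi,\varphi$ are nonzero nonnegative test functions. By Plancherel's formula, $\int\phi\,\partial_1\EE\ne0$. So there is a nonzero test function $0\le\phi_1\le\phi$ supported in $\{\partial_1\EE\ne0\}$.

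As $|\Omega|\to\infty$, the Fourier transform of $\phi_1e^{i\Omega\EE}$ tends to $0$ locally uniformly and keeps the same $L^2$ norm. Hence $\|\phi_1e^{i\Omega\EE}\|_{\dot H^s}$ tends to $\infty$ if $s>0$, and to $0$ if $-\frac d2<s<0$.

Let $1+\sum_{0<|j|\le K}c_je^{ij\theta}\ge0$ be the Fej\'er kernel, for which $\sum c_j^2\to\infty$ as $K\to\infty$. Put $\iota=0$ if $s>0$ and $\iota=1$ if $s<0$. For small $\beta>0$, let $T=\beta^{-3/2}$ and
\[
U_{j\beta}(0)=\delta c_j\,\phi_1\varphi\,e^{-i\iota j\beta^{-1/2}\EE},\qquad\text{so that}\qquad U_{j\beta}(T)=\delta c_j\,\phi_1\varphi\,e^{-\nu j^2\beta^{1/2}}e^{i(1-\iota)j\beta^{-1/2}\EE}.
\]
Then $U(0)\ge0$. Let $\beta\to0$. If $s>0$, take $K=1$. We get $\|U(0)\|_*\lesssim\delta$ and $\|U(T)\|_*\to\infty$. If $s<0$, we get $\lim\|U(0)\|_*\lesssim\delta$ and $\lim\|U(T)\|_*^2\gtrsim\delta^2\sum c_j^2$, and the latter is arbitrarily large with $K$.
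\end{proof}

\subsection{A Lipschitz kernel}

\begin{proof}[Proof of Theorem~\ref{thm:ill}\,{\rm c)}]
Fix $\frac14<\beta<\min(\frac13,-s)$ and let $N=2^j\to\infty$. Fix a nonzero test function $\phi(x)\ge0$, and put $\Phi=e^{-|\cdot|^2/2}*\phi>0$. All the frequencies $0,\pm2^i$ in \eqref{eq:lac} other than $N$ are at distance at least $N/2$ from $N$. Therefore
\begin{equation}\label{eq:res}
\nabla\KK(\phi e^{iNx_1})=\frac i{2j^2}\,\Phi\,e^{iNx_1}e_1+O(N^{-1})\quad\text{in }L^\infty .
\end{equation}

\step1{The ansatz} Consider the following system for functions of $(t,w)\in\R_+\times\R$, where $r(t)=(2\pi)^{-1/2}\int g_1\,\dd w$:
\begin{align*}
(\partial_t+iw-\nu\partial_w^2)g_1&=0,&g_1(0)&=(1+iw)e^{-w^2/2},\\
(\partial_t-\nu\partial_w^2)g_0&=\Re(ir\,\partial_w\overline{g_1}),&g_0(0)&=0,\\
(\partial_t+2iw-\nu\partial_w^2)g_2&=ir\,\partial_wg_1,&g_2(0)&=0 .
\end{align*}
It is solved by the Fourier transform, and the solutions are smooth in $t$ with values in the Schwartz class. Since $\partial_tg_0(0)=\partial_w(we^{-w^2/2})\ne0$, we can fix $T>0$ with $g_0(T)\ne0$. We evaluate these functions at $(N^{2/3}t,N^{1/3}v_1)$ and define $u^\app=u^{(1)}+u^{(2)}$ on $[0,\tau]$, $\tau=N^{-2/3}T$, by
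\begin{align*}
\sqrt{F_\star}\,u^{(1)}&=2N^{\beta+\frac16}\,\phi\,M\,\Re(g_1e^{iNx_1}),\\
\sqrt{F_\star}\,u^{(2)}&=j^{-2}N^{2\beta-\frac13}\,\phi\,\Phi\,M\,\big(g_0+\Re(g_2e^{2iNx_1})\big).
\end{align*}
Then $\|u^{(1)}\|_0\lesssim N^\beta$ and $\|u^{(2)}\|_0\lesssim A_N$, where $A_N:=j^{-2}N^{2\beta-1/2}\to\infty$. A derivative in $v$ costs a factor $N^{1/3}$.

\step2{The remainder} The density of $u^{(1)}$ is $2N^{\beta-1/6}\phi\,\Re\big((r+O(N^{-2/3}))e^{iNx_1}\big)$, where the error does not depend on $x$. By \eqref{eq:res},
\[
\nabla\psi_{u^{(1)}}=j^{-2}N^{\beta-\frac16}\,\Phi\,\Re(ire^{iNx_1})\,e_1+O(N^{\beta-\frac56})\quad\text{in }L^\infty .
\]
The equation for $g_1$ cancels the terms of relative size $N^{2/3}$ in $(\partial_t+P)u^{(1)}$. The equations for $g_0$ and $g_2$ say that the terms of relative size $N^{2/3}$ in $(\partial_t+P)u^{(2)}$ equal the leading part of $\partial_1\psi_{u^{(1)}}\partial_{v_1}u^{(1)}$. The remaining terms have the following sizes in $L^1(0,\tau;X^0)$.
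\begin{itemize}
\item The other linear terms have relative size $O(N^{1/3})$. They contribute $O(N^{\beta-1/3})=o(1)$.
\item The rest of $\nabla\psi_{u^{(1)}}\cdot b^*u^{(1)}$ contributes $O(N^{2\beta-5/6})=o(1)$.
\item Since $\|\nabla\psi_u\|_{L^\infty}\lesssim\|u\|_0$, the quadratic terms containing $u^{(2)}$ contribute $O(N^{\beta-1/3}A_N)=o(A_N)$.
\end{itemize}
The mass of $u^{(1)}(0)$ decays faster than any power of $N$. We remove it by subtracting a multiple of $\sqrt{F_\star}$ from the datum. We apply Lemma~\ref{lem:approx} with $l=0$, $L=C$ and $A=CN^\beta$, for which $LA\sqrt\tau\to0$. It gives a solution $u$ of zero mass with $\sup_{[0,\tau]}\|u-u^\app\|_0=o(A_N)$.

\step3{Conclusion} Let $s'=\max(s,-1)$. For fixed $h\in C_c^1$, one has $\|h(x)e^{iNx_1}G(v)\|_s\lesssim N^{s'}\|G\|_{L^2}$. Hence $\|u^{(1)}\|_s\lesssim N^{\beta+s'}\to0$, and in particular $\|u(0)\|_s\to0$. In the same way, the part of $u^{(2)}$ containing $g_2$ is $o(A_N)$ in $X^s$. The part containing $g_0$ is the product of a fixed nonzero function of $x$ and of a function of $v$ whose $L^2$ norm at time $\tau$ is at least $cA_N$. Therefore $\|u(\tau)\|_s\ge cA_N-o(A_N)\to\infty$.
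\end{proof}

\section{Concluding remarks}\label{sec:concl}

\paragraph{Stability without Lipschitz dependence} One may ask only for the estimate \eqref{eq:decay}. For the whole class of kernels, our results show that it holds if $s\ge\max(\frac dq-\frac12,-\frac14)$ and fails otherwise, with two exceptions that we do not decide. The first is the point $q=4d$, $s=-\frac14$, where Lemma~\ref{lem:prod}\,b) leaves no room to estimate differences. The second is the segment $s=0$, $q<2d$, where the phases in \eqref{eq:explicit} do not change the norm. In both cases uniform continuity fails, by Theorem~\ref{thm:ill}\,a).

\paragraph{Negative regularity} The threshold $-\frac14$ is established with a lacunary kernel and with data that change sign. It may be lower for a particular smoother kernel, or for nonnegative data.

\paragraph{Rates} Under spectral stability alone, the rate $\lambda_0$ comes from a compactness argument and is not explicit. We have not tracked its dependence on $\nu$ or on the strength of the interaction.

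\end{document}
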